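# A short proof of the Avila–Moreira formula for the multipliers of typical unimodal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila and Moreira proved that, for almost every non-regular map in a non-trivial analytic family of unimodal maps, the multiplier of each periodic orbit in the attractor is given by an explicit formula in the kneading sequence. We give a short proof. One Borel–Cantelli argument shows that the critical orbit is equidistributed. An estimate for a single map then turns equidistribution into the formula, with no further exclusion of parameters. The proof also gives a sharper formula and an $L^\infty$ bound that Avila and Moreira asked about.

## 1. Introduction

We use the conventions of [AM1]. Let $I=[-1,1]$. A *unimodal map* is a smooth even map $f:I\to I$ with $f(-1)=-1$ whose only critical point is a non-degenerate maximum at $0$. It is *regular* if it is hyperbolic and $0$ is neither periodic nor preperiodic. A one-parameter analytic family $(f_t)$ of unimodal maps is *non-trivial* if the regular parameters are dense.

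For almost every non-regular parameter, $f=f_t$ has a smallest restrictive interval, of some period $q\ge1$. Let $A$ be the interval with endpoints $f^q(0)$ and $f^{2q}(0)$. The *attractor* is
$$A_f=A\cup f(A)\cup\dots\cup f^{q-1}(A).$$
It carries a unique absolutely continuous invariant probability measure $\mu$.

The *itinerary* of a point records whether its successive iterates lie to the left ($\mathsf L$) or to the right ($\mathsf R$) of $0$. The *kneading sequence* is the itinerary of $f(0)$. For a finite word $\alpha$ in $\mathsf L,\mathsf R$, let $\operatorname{freq}(\alpha)$ be the asymptotic frequency of $\alpha$ in the kneading sequence, if it exists. Let $\alpha^n$ denote $n$ repetitions of $\alpha$. We write $|X|$ for Lebesgue measure and $B(x,r)=(x-r,x+r)$.

**Theorem 1.** *Let $(f_t)$ be a non-trivial analytic family of unimodal maps. For almost every non-regular $t$, the map $f=f_t$ has the following properties.*

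**(A)** *Every finite word has a frequency. Let $p\in A_f$ be periodic with itinerary $\alpha^\infty$, where $\alpha$ has length $\ell$ and contains $s$ letters $\mathsf R$. Then $f^\ell(p)=p$, and for some $C>0$,*
$$C^{-1}\le \operatorname{freq}(\alpha^n)\,|Df^\ell(p)|^{n}\le C\qquad(n\ge1).\tag{1}$$
*In particular,*
$$Df^\ell(p)=(-1)^s\lim_{n\to\infty}\operatorname{freq}(\alpha^n)^{-1/n}.\tag{2}$$
*If $\alpha^\infty$ is not the itinerary of a periodic point of $A_f$, then $\operatorname{freq}(\alpha^n)=0$ for large $n$.*

**(B)** *The critical point is typical for $\mu$: the measures $\frac1n\sum_{i<n}\delta_{f^i(0)}$ converge weakly to $\mu$.*

**(C)** *If $K\subset I\setminus\{0\}$ is compact and $f(K)\subset K$, then there is $C_K$ such that $\mu(B(x,r))\le C_K\,r$ for all $x\in K$ and $r>0$.*

### Previous results

Formula (2) is the main theorem, Theorem A, of Avila and Moreira [AM1]. They deduce it from two results. Their Theorem B is statement (B). Their Theorem C says that, for a hyperbolic set $K$, the function $d\mu^K$ equal to $\mu(T)/|T|$ on each gap $T$ of $K$ lies in $L^p$ for every finite $p$. These two results have separate proofs, in §§5–7 of [AM1]. Both rest on the statistics of the principal nest, quasisymmetric capacities and the Phase-Parameter relation. I know of no other proof of (2) at full strength.

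Typicality of the critical point was proved earlier by Benedicks and Carleson [BC] for a positive measure set of quadratic maps. It is also known for tent maps (Bruin [Br]) and for piecewise expanding families (Schnellmann [S1]). Aspenberg, Baladi and Persson [ABP] prove an invariance principle for the critical orbit on a positive measure set of quadratic parameters. They also report work in progress by Gao and Shen, which I have not seen, on the law of the iterated logarithm for almost every mixing Collet–Eckmann quadratic map.

### What is new

1. We prove (B) by a covering argument. It uses no principal nest, no capacities, no nested parameter partitions and no constants that are uniform over the parameter set.
2. We show that (C) follows from (B) for an individual Collet–Eckmann map. This removes the second parameter exclusion and the "Main estimate" of [AM1], which its authors describe as their most technically involved step.
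3. The conclusions are stronger. The bound (1) sharpens (2). Since every gap of $K$ has an endpoint in $K$, statement (C) gives $d\mu^K\in L^\infty$. This answers the question posed in the remark after the Main estimate in [AM1, §6].

Here is the idea for (B). Near a good parameter $t_0$ there is an exponentially small parameter interval on which $t\mapsto f_t^n(0)$ has bounded distortion and an image of only polynomially small size. For the next $o(n)$ iterates, all maps in this interval behave like $f_{t_0}$. A large deviation bound for this one map therefore shows that few parameters in the interval have a bad block of iterates starting at time $n$.

Several ingredients have precedents. The comparison of parameter and phase derivatives is classical [BC, T, GS]. Freezing the parameter along a block of iterates appears in [S2, ABP]. Sorting pullbacks by their passages through the critical point is in the spirit of [NvS]. Proposition 7 is an averaged form of the familiar picture of the density as a sum of spikes along the critical orbit [BC, Y, BS].

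## 2. Quoted results

Let $\Lambda$ be a compact interval. Let $g_t:I\to I$, $t\in\Lambda$, be maps such that $(t,x)\mapsto g_t(x)$ is $C^\infty$. In the application, $g_t=f_t^q$. Put $\dot g_t=\partial_tg_t$ and
$$c_n(t)=g_t^n(0),\qquad D_n(t)=\prod_{i=1}^{n-1}Dg_t(c_i(t)).$$
Thus $D_1=1$. If $D_n(t)\neq0$, the chain rule gives
$$\frac{c_n'(t)}{D_n(t)}=\sum_{j=1}^n\frac{\dot g_t(c_{j-1}(t))}{D_j(t)}.\tag{3}$$

When a parameter $t_0$ is fixed, we write $g,\dot g,c_n,D_n$ for the values at $t_0$. We write $A$ for the closed interval with endpoints $c_1,c_2$. Call an interior point $t_0$ of $\Lambda$ **good** if the following four conditions hold.

- **(G1)** We have $g(A)=A$. The only critical point of $g$ in $A$ is $0$; it is non-degenerate and interior to $A$. All periodic points in $A$ are hyperbolic repelling. The map $g|A$ is topologically exact: every non-degenerate subinterval is mapped onto $A$ by some iterate.
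- **(G2)** (Collet–Eckmann.) $|D_n|\ge C^{-1}\lambda^n$ for some $C>0$, $\lambda>1$ and all $n\ge1$.
- **(G3)** (Polynomial recurrence.) $|c_n|\ge C^{-1}n^{-a}$ for some $C,a>0$ and all $n\ge1$.
- **(G4)** (Transversality.) $\tau:=\sum_{j\ge1}\dot g(c_{j-1})/D_j\ne0$.

We quote two facts. Neither depends on [AM1].

**Fact I** (Avila–Lyubich–de Melo, Avila–Moreira). *In a non-trivial analytic family $(f_t)$, almost every non-regular parameter is finitely renormalizable and is good for the family $g_t=f_t^q$, where $q$ is the period of its smallest restrictive interval.*

This is assembled from the sources as follows. By [AM4, Theorems A and 10.1], which extend [AM2], almost every non-regular map is finitely renormalizable, has a recurrent critical point and has only hyperbolic periodic orbits. Moreover, it has a renormalization that is Collet–Eckmann, polynomially recurrent and quasiquadratic (all $C^3$-nearby unimodal maps are conjugate to quadratic maps). This gives (G2) and (G3). The last renormalization is conjugate to a tent map of slope greater than $\sqrt2$ [MS, Ch. III], which gives (G1).

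The quasiquadratic renormalization persists for nearby parameters and forms a non-trivial analytic family. By [ALM], such a family is transverse to the hybrid classes outside a countable set; see [AM3, §4.2]. At a Collet–Eckmann parameter, this transversality means that (3) has a non-zero limit [AM3, §5.2.1 and Remark 3.2]. That property is unaffected by rescaling or by passing to an iterate, which gives (G4).

**Fact II** (ergodic theory of one Collet–Eckmann map). *Suppose that $g$ satisfies (G1) and (G2). Then $g|A$ has a unique absolutely continuous invariant probability measure $\nu$. There are constants $C,\delta>0$ and $\beta,\theta\in(0,1)$ with the following properties, for all $n\ge1$.*

- **(Density)** *For Borel sets $X\subset A$, we have $C^{-1}|X|\le\nu(X)\le C|X|^\beta$.*
- **(Mixing)** *For Lipschitz $u$ and bounded measurable $v$,*
$$\Big|\int u\cdot (v\circ g^n)\,d\nu-\int u\,d\nu\int v\,d\nu\Big|\le C\theta^n\operatorname{Lip}(u)\sup|v|.$$
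- **(Shrinking)** *If $W\subset A$ is an interval and $|g^n(W)|\le\delta$, then $|W|\le\theta^n$.*
- **(Koebe)** *If $g^n$ maps an interval $W\subset A$ diffeomorphically onto $B(x,R)$, and $0<r\le R\le\delta/2$, then $|W\cap g^{-n}B(x,r)|\le C(r/R)|W|$.*

For maps with negative Schwarzian derivative these are classical results [MS, NvS, KN, Y, NS]. In the present generality, Mixing and Shrinking are in [R, Corollary A]. Mixing is stated there for continuous $v$ and extends to bounded $v$ by approximation. Uniqueness is in [RS]. The upper density bound follows by Hölder's inequality from the $L^{1+\varepsilon}$ bound in [RS, Corollary 2.19]. For the lower bound see [L, D], as recalled in [RS, §2]. Koebe follows at once from the distortion bound in [R, Lemma 2.1], due to van Strien and Vargas.

Fact I is deep, but it belongs to the theory on which [AM1] also builds, and we use only its statement. The quoted properties do not imply Theorem 1 for an individual map. For example, they all hold for a non-renormalizable quadratic map whose critical orbit lands on a repelling cycle, and both (2) and (B) fail for such a map.

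Below, $C$ denotes constants that may change from line to line. They may depend on the family, the fixed parameter $t_0$ and the test function, but not on time indices.

## 3. The critical orbit is typical

**Theorem 2.** *For almost every good parameter $t_0$, the point $0$ is typical for the measure $\nu$ of $g_{t_0}$.*

In Lemmas 3–5 we fix a good parameter $t_0$.

**Lemma 3.** *There is $b>0$ such that, for all large $n$ and all $1\le j\le n$,*
$$|Dg(c_j)|\ge n^{-b}\qquad\text{and}\qquad |D_j|\le n^b|D_n|.$$

*Proof.* On $A$ we have $|Dg(x)|\ge|x|/C$. So (G3) gives $|Dg(c_j)|\ge n^{-a-1}$ for large $n$ and $1\le j\le n$.

Put $r=n^{-(a+2)/\beta}$. Since $g(A)=A$, for large $n$ there is an interval $W\subset A$ containing $c_j$ with $|g^{n-j}(W)|=r$. For $0\le i<n-j$, Density and the invariance of $\nu$ give
$$|g^i(W)|\le C\nu(g^i(W))\le C\nu(g^{n-j}(W))\le Cr^\beta=Cn^{-a-2}.$$
Hence $|Dg|\le(1+C/n)|Dg(c_{j+i})|$ on $g^i(W)$. Multiplying over $i$ gives $|Dg^{n-j}|\le C|D_n/D_j|$ on $W$. Therefore $r\le C|D_n/D_j|$, and $b=1+(a+2)/\beta$ works. ∎

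**Lemma 4.** *For all large $n$ there is a compact interval $J_n\subset\Lambda$ containing $t_0$, with $0<|J_n|\le C\lambda^{-n}$, such that for every Borel set $X\subset I$,*
$$|\{t\in J_n:c_n(t)\in X\}|\le Cn^{2b+2}\,\nu(X)\,|J_n|.$$

*Proof.* Let $h=n^{-2b-2}/|D_n|$ and $J=[t_0-h,t_0+h]$. We claim that
$$D_j(t)/D_j=1+O(1/n)\qquad\text{uniformly for }t\in J,\ 1\le j\le n.\tag{4}$$

This is trivial for $j=1$. Suppose that $j<n$ and that $D_i(t)/D_i\in[\frac12,2]$ for all $i\le j$ and $t\in J$. By (3) and (G2), $|c_i'(t)|\le C|D_i|$ for these $i$ and $t$. Lemma 3 gives $|D_i|h\le n^{-b-2}$, and in particular $h\le n^{-b-2}$. So
$$|c_i(t)-c_i|+|t-t_0|\le Cn^{-b-2}.$$
Since $|Dg(c_i)|\ge n^{-b}$, it follows that
$$Dg_t(c_i(t))/Dg(c_i)=1+O(n^{-2})\qquad(1\le i\le j).$$
Multiplying gives (4) for $j+1$, with a constant independent of $j$ and $n$. For large $n$ this closes the induction.

By (4), the terms of the sum in (3) are bounded by $C\lambda^{-j}$ on $J$. Since $h\to0$, the sum tends to $\tau$ uniformly on $J$. Thus, for large $n$,
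$$\frac12\le\frac{c_n'(t)}{\tau D_n}\le2\qquad(t\in J).$$

The map $t\mapsto c_n(t)$ therefore sends the two halves of $J$ to intervals on opposite sides of $c_n\in A$. Each has length at most $2|\tau|n^{-2b-2}<|A|/2$, so one of them lies in $A$. Let $J_n$ be the corresponding half of $J$. Then
$$|\{t\in J_n:c_n(t)\in X\}|\le\frac{2|X\cap A|}{|\tau D_n|}\le Cn^{2b+2}\nu(X)\,h,$$
and $|J_n|=h$. ∎

Next comes a crude large deviation bound. Better bounds are known, but this one follows directly from Mixing.

**Lemma 5.** *Let $\phi$ be Lipschitz with $\int\phi\,d\nu<0$, and let*
$$X_N=\Big\{x\in I:\sum_{0\le i<N^3}\phi(g^i(x))>-1\Big\}.$$
*There is $\kappa<1$ such that $\nu(X_N)\le CN^2\kappa^N$ for large $N$.*

*Proof.* Choose $s>0$ so small that $u=e^{s\phi}$ satisfies $\kappa:=\int u\,d\nu<1$. Put $M=\max(1,\sup u)$ and
$$P_j=\prod_{0\le i<j}u\circ g^{iN^2}.$$
Since $P_{j+1}=u\cdot(P_j\circ g^{N^2})$, Mixing gives
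$$\int P_{j+1}\,d\nu\le\kappa\int P_j\,d\nu+CM^j\theta^{N^2}.$$
Hence $\int P_N\,d\nu\le\kappa^N+CNM^N\theta^{N^2}\le2\kappa^N$ for large $N$.

The sum defining $X_N$ equals $s^{-1}\sum_{0\le l<N^2}\log P_N(g^l(x))$. So if $x\in X_N$, then $P_N(g^l(x))>e^{-s}$ for some $l<N^2$. Markov's inequality and invariance give $\nu(X_N)\le2e^sN^2\kappa^N$. ∎

The next lemma is the reason no uniformity in $t_0$ is needed.

**Lemma 6.** *Let $E_n\subset\Lambda$ be Borel sets. Call a non-degenerate compact interval $J\subset\Lambda$ $n$-sparse if $|E_n\cap J|\le n^{-2}|J|$. Let $S_n$ be the set of points of $E_n$ that lie in some $n$-sparse interval. Then almost every $t$ belongs to only finitely many $S_n$.*

*Proof.* Let $U$ be the union of the interiors of the $n$-sparse intervals. Each point of $S_n\setminus U$ is an endpoint of a component of $U$, so $S_n\setminus U$ is countable.

Any compact subset of $E_n\cap U$ is covered by finitely many of these interiors. In a minimal such cover, no point lies in three of them. So the compact set has measure at most $2n^{-2}|\Lambda|$. Hence $|S_n|\le2n^{-2}|\Lambda|$, and the Borel–Cantelli lemma applies. ∎

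*Proof of Theorem 2.* Fix a polynomial $\phi$ with rational coefficients. Put $N(n)=\lfloor n^{1/4}\rfloor$ and $m(n)=N(n)^3$, and define
$$E_n=\Big\{t\in\Lambda:\sum_{0\le i<m(n)}\phi(c_{n+i}(t))>0\Big\}.$$
Discard the null set that Lemma 6 provides for this sequence. Do this for each of the countably many $\phi$.

Let $t_0$ be a remaining good parameter, and suppose that $\int\phi\,d\nu<0$. Choose $L\ge1$ with $|g_t(x)-g(y)|\le L(|x-y|+|t-t_0|)$. By induction,
$$|g_t^i(x)-g^i(x)|\le(2L)^i|t-t_0|.$$
Apply this with $t\in J_n$ and $x=c_n(t)$. Since $m(n)=o(n)$, for large $n$ we get
$$\sum_{0\le i<m(n)}\big|\phi(c_{n+i}(t))-\phi(g^i(c_n(t)))\big|\le C\,m(n)\,(2L)^{m(n)}\lambda^{-n}<1.$$
So $t\in E_n\cap J_n$ implies $c_n(t)\in X_{N(n)}$. By Lemmas 4 and 5, for large $n$,
$$\frac{|E_n\cap J_n|}{|J_n|}\le Cn^{2b+2}N(n)^2\kappa^{N(n)}\le n^{-2}.$$
Thus $t_0$ lies in an $n$-sparse interval for every large $n$. Since $t_0$ was not discarded, $t_0\notin E_n$ for every large $n$.

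Cut the positive integers into consecutive blocks of the form $[n,n+m(n))$. The sum of $\phi(c_i)$ is at most $0$ on all but finitely many blocks, and an incomplete block contributes $o(n)$. Therefore
$$\limsup_{n\to\infty}\frac1n\sum_{i<n}\phi(c_i)\le0.$$

Finally, let $\psi$ be continuous with $\int\psi\,d\nu=0$, and let $\varepsilon>0$. Choose a rational polynomial $\phi$ with $\psi-\varepsilon<\phi<\psi$. Then $\int\phi\,d\nu<0$, so the averages of $\psi(c_i)$ have upper limit at most $\varepsilon$. Applying this to $\pm\psi$ and letting $\varepsilon\to0$ proves the theorem. ∎

## 4. The measure of small intervals

In this section $g$ is a single map satisfying (G1) and (G2). Put $\sigma=\theta^\beta$ and
$$\Sigma(x)=\sum_{k\ge1}\frac{\sigma^k}{|x-c_k|}\in(0,\infty].$$

**Proposition 7.** *There is $C$ such that $\nu(B(x,r))\le C\,r\,\Sigma(x)$ for all $x\in I$ and $r>0$.*

*Proof.* We may assume $\Sigma(x)<\infty$. Let $R=\min\{\delta/2,\operatorname{dist}(x,\partial A)\}$. Since $\partial A=\{c_1,c_2\}$, we have $1/R\le C\Sigma(x)$. This settles the case $r>R$. If $r\le R$ and $x\notin A$, the ball has measure zero.

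So assume $x\in A$ and $r\le R$. Choose $N\ge0$ with $2^Nr\le R<2^{N+1}r$, and put $B_j=B(x,2^jr)\subset A$ for $0\le j\le N$. All preimages below are taken in $A$.

Fix $n\ge1$. Let $Z_j$ be the union of those components of $g^{-n}(B_j)$ that $g^n$ does not map diffeomorphically onto $B_j$. Such a component $W$ contains an endpoint of $A$ or a critical point of $g^n$.

At most two components contain an endpoint of $A$. By Shrinking, each has length at most $\theta^n$.

If $W$ contains a critical point of $g^n$, then $0\in g^{n-k}(W)$ for some $1\le k\le n$. In that case $c_k\in B_j$ and $W\subset g^{-(n-k)}(V)$, where $V$ is the component of $g^{-k}(B_j)$ containing $0$. Density, invariance and Shrinking give
$$|g^{-(n-k)}(V)|\le C\nu(V)\le C|V|^\beta\le C\sigma^k.$$
Since $V$ depends only on $j$ and $k$, we obtain
$$|Z_j|\le2\theta^n+C\sum_{k\ge1:\ |x-c_k|<2^jr}\sigma^k\qquad(0\le j\le N).\tag{5}$$

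Set $Z_{N+1}=A$. Given $y\in g^{-n}(B_0)\setminus Z_0$, take the largest $j\le N$ with $y\notin Z_j$. The component $W$ of $g^{-n}(B_j)$ containing $y$ is mapped diffeomorphically onto $B_j$, and it is contained in $Z_{j+1}$. By Koebe,
$$|W\cap g^{-n}(B_0)|\le C2^{-j}|W|.$$
For each $j$ these components are disjoint. Summing over them and over $j$ gives
$$|g^{-n}(B_0)|\le|Z_0|+C\sum_{j=0}^{N}2^{-j}|Z_{j+1}|\le C\sum_{j=0}^{N+1}2^{-j}|Z_j|.$$

The term $j=N+1$ is at most $Cr/R$. In the other terms insert (5). For each $k$, the sum of $2^{-j}$ over those $j$ with $2^jr>|x-c_k|$ is at most $2r/|x-c_k|$. Hence
$$|g^{-n}(B_0)|\le C\theta^n+Cr\,\Sigma(x).$$

Let $\rho$ be the density of $\nu$. The function $1/\rho$ is essentially bounded on $A$ and $\nu$ is mixing, so
$$|g^{-n}(B_0)|=\int\frac1\rho\cdot(1_{B_0}\circ g^n)\,d\nu\longrightarrow|A|\,\nu(B_0).$$
Letting $n\to\infty$ completes the proof. ∎

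**Corollary 8.** *Suppose in addition that $0$ is typical for $\nu$. Let $K\subset I\setminus\{0\}$ be compact with $g(K)\subset K$. Then $\Sigma$ is bounded on $K$. Consequently $\nu(B(x,r))\le C_K\,r$ for all $x\in K$ and $r>0$.*

*Proof.* By ergodicity, $\nu(K)$ is $0$ or $1$. Since $K$ misses a neighbourhood of $0$, Density gives $\nu(K)=0$. In particular no $c_n$ lies in $K$, since otherwise the critical orbit would stay in $K$ and could not be typical.

Fix $\varepsilon>0$ with $\sigma e^\varepsilon<1$. It suffices to show that $\operatorname{dist}(c_n,K)\ge e^{-\varepsilon n}$ for all large $n$.

Suppose this fails for infinitely many $n$. Let $L\ge2$ be a Lipschitz constant of $g$, and put $\eta=\varepsilon/(2\log L)$. For each such $n$, the invariance of $K$ gives
$$\operatorname{dist}(c_{n+i},K)\le L^ie^{-\varepsilon n}\le e^{-\varepsilon n/2}\qquad(0\le i\le\eta n).$$
So the critical orbit visits every closed neighbourhood of $K$ with upper frequency at least $\eta/(1+\eta)$. By typicality, every such neighbourhood has $\nu$-measure at least $\eta/(1+\eta)$. This contradicts $\nu(K)=0$. ∎

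## 5. Proof of Theorem 1

We may assume that the parameter interval is compact. Apply Theorem 2 to each of the families $(f_t^q)$, $q\ge1$. By Fact I, for almost every non-regular parameter the map $g=f^q$ satisfies (G1) and (G2), and $0$ is typical for $\nu$. Here $q$ is the period of the smallest restrictive interval. Fix such a map $f$. No further parameters are excluded.

Let $L\ge1$ be a Lipschitz constant of $f$. We have
$$\mu=\frac1q\sum_{i=0}^{q-1}f^i_*\nu.$$
If $0\le i<q$ and $X\subset f^i(A)$ is Borel, then $|X|\le L^q|A\cap f^{-i}(X)|\le C\nu(f^{-i}(X))$. Hence
$$\mu(X)\ge|X|/C\qquad\text{for Borel sets }X\subset A_f.\tag{6}$$

**Proof of (B).** For continuous $\psi$, apply the typicality of $0$ under $g$ to the function $\frac1q\sum_{i<q}\psi\circ f^i$.

**Proof of (C).** Let $x\in K$ and $0\le i<q$. Then $f^{q-i}(x)\in K$ and
$$f^{-i}B(x,r)\subset g^{-1}B\big(f^{q-i}(x),L^qr\big).$$
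By the invariance of $\nu$ and Corollary 8, $f^i_*\nu(B(x,r))\le C_KL^qr$. Now average over $i$.

**Proof of (A).** For a finite word $w$, let $I_w$ be the set of points whose itinerary begins with $w$. It is an interval, possibly empty. Since $\mu$ has no atoms, (B) shows that the frequency of $w$ exists and
$$\operatorname{freq}(w)=\mu(I_w).\tag{7}$$
Statement (B) also shows that the critical orbit contains no periodic point. Since $\partial A_f$ lies in the critical orbit, every periodic orbit in $A_f$ avoids $0$ and $\partial A_f$.

Fix a word $\alpha$ of length $\ell$. Put $T_n=I_{\alpha^n}$ and $T=\bigcap_n\overline{T_n}$. Then $T$ is an interval, a point or empty. It satisfies $f^\ell(T)\subset T$, and every iterate of $f$ is monotone on it. By exactness, every non-degenerate interval in $A_f$ has an iterate that contains $0$ in its interior, so no such interval lies in $T$. As $A_f$ is a finite union of intervals, $T\cap A_f$ is finite.

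Suppose that $\operatorname{freq}(\alpha^n)>0$ for all $n$. By (7) and compactness, $T\cap A_f$ is non-empty. This set is finite and $f^\ell$-invariant, so it contains a periodic point. The orbit of this point avoids $0$, so its itinerary is $\alpha^\infty$. Since $\operatorname{freq}(\alpha^n)$ is non-increasing in $n$, this proves the last assertion of (A).

Now let $p\in A_f$ be any periodic point with itinerary $\alpha^\infty$. Then $p\in T\cap\operatorname{int}A_f$, which forces $T=\{p\}$. So $f^\ell(p)=p$, and the intervals $T_n$ are neighbourhoods of $p$ that shrink to $p$.

The orbit of $p$ meets $A$, so $p$ is repelling by (G1). For large $n$, the interval $T_{n+1}$ is the image of $T_n$ under the contracting local inverse of $f^\ell$ at $p$. Thus $|T_n|$ decays geometrically, and
$$\frac{|T_{n+1}|}{|T_n|}=\frac{1+O(|T_n|)}{|Df^\ell(p)|}.$$
The errors are summable, so $|T_n|\,|Df^\ell(p)|^n$ stays between two positive constants.

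For large $n$ we have $T_n\subset A_f$. By (6), and by (C) applied to the orbit of $p$,
$$C^{-1}|T_n|\le\mu(T_n)\le C|T_n|.$$
Together with (7), this proves (1). Finally, $Df$ is negative exactly to the right of $0$, so $Df^\ell(p)$ has sign $(-1)^s$. This gives (2). ∎

**Remark.** Analyticity was used only through Fact I. In any $C^\infty$ family of unimodal maps, (A), (B) and (C) hold at almost every parameter that satisfies the conclusion of Fact I.
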